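\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\Hol}{\mathcal H(\mathbb D)}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\J}{\mathcal J}
\newcommand{\Pj}{\mathcal P}
\newcommand{\Rs}{\mathcal R}
\newcommand{\Ma}{M_\alpha(D^p_s)}
\newcommand{\ma}{m_\alpha(D^p_s)}
\newcommand{\Ga}{\mathcal A^{-\alpha}}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\re}{\operatorname{Re}}

\title[Volterra operators and composition semigroups]{Volterra operators and composition semigroups on Dirichlet--Morrey spaces}
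\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D^p_s$, $1<p<\infty$, $s>p-2$, be a weighted Dirichlet space and let $M_\alpha(D^p_s)$, $0<\alpha<(s-p+2)/p$, be the associated spaces of Morrey type. We prove that a Volterra operator is bounded, or compact, on $M_\alpha(D^p_s)$ if and only if it has the same property on $D^p_s$. In particular, all these spaces have the same multipliers. This solves a problem left open by Pau and Zhao, and by Galanopoulos, Merch\'an and Siskakis.

The method applies to embeddings for arbitrary measures. It also shows that the spectrum of a Volterra operator on $M_\alpha(D^p_s)$ is the union of its spectra on $D^p_s$ and on a growth space.

Finally, we prove that every composition semigroup acts boundedly on $D^p_s$ and $M_\alpha(D^p_s)$ for all $s>p-2$, although general univalent composition operators do not.
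\end{abstract}

\maketitle

\section{Introduction}

Each function $g$ in the space $\Hol$ of analytic functions in the unit disk defines a Volterra operator
\[
T_gf(z)=\int_0^z f(w)g'(w)\,dw .
\]
Understanding $T_g$ on a space $X\subset\Hol$ tends to settle other questions about $X$. It leads to the pointwise multipliers of $X$ and, as Blasco et al.\ \cite{Blasco} found, to the subspace of $X$ on which a composition semigroup is strongly continuous.

Let $1<p<\infty$ and $s>p-2$, and write $dA_s=(1-|z|^2)^s\,dA$, where $dA$ is normalized area measure. The weighted Dirichlet space $D^p_s$ is defined by the norm $|f(0)|+\|f'\|_{L^p(A_s)}$. Thus $T_g$ is bounded on $D^p_s$ exactly when
\[
d\mu_g=|g'|^p\,dA_s
\]
is a Carleson measure for $D^p_s$, that is, when $D^p_s\subset L^p(\mu_g)$. Such measures have been described by Stegenga \cite{St}, Wu \cite{Wu}, Arcozzi, Rochberg and Sawyer \cite{ARS} and others. The last remaining case was recently settled by Hu and Zhou \cite{HZ}.

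Much less has been known for the spaces $\Ma$, $\alpha\ge0$, with norm
\[
\|f\|_{\Ma}=|f(0)|+\sup_{a\in\D}(1-|a|^2)^\alpha\|f\circ\phi_a-f(a)\|_{D^p_s},
\qquad \phi_a(z)=\frac{a-z}{1-\bar az}.
\]
We follow the notation of Chalmoukis and Moreno \cite{CM}, and denote by $\ma$ the closure of the polynomials in $\Ma$. Throughout the paper
\[
\sigma=s-p+2>0,\qquad \lambda=\sigma-p\alpha .
\]
For $\alpha\geq\sigma/p$ one recovers $D^p_s$. For $\alpha=0$ one obtains M\"obius invariant spaces such as $BMOA$, $Q_s$ and the Bloch space $\B$, on which Pau and Zhao \cite{PZ} characterized the bounded Volterra operators by a logarithmic box condition. The remaining parameters,
\[
1<p<\infty,\qquad s>p-2,\qquad 0<\alpha<\sigma/p,
\]
will be called the \emph{Morrey range}. There $\Ma$ is Zhao's space $F(p,p\alpha+p-2,\lambda)$. The family includes the analytic Morrey spaces and the Dirichlet--Morrey spaces of \cite{GMS}. The following is known.

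\begin{lettertheorem}[\cite{PZ}; see also \cite{GMS} and {\cite[Section 5]{CM}}]\label{thm:A}
Let $p,s,\alpha$ be in the Morrey range. If $T_g$ is bounded on $D^p_s$, then it is bounded on $\Ma$. If $T_g$ is bounded on $\Ma$, then $g\in M_0(D^p_s)$.
\end{lettertheorem}

The two conditions differ in general, already for $p=2$ and $0<s<1$ (see the final remark of \cite{GMS}). The problem of closing the gap goes back to \cite{PZ}, and it is raised again, together with the multiplier problem, in \cite{GMS}. Chalmoukis and Moreno identify it as a principal obstacle in the study of semigroups on $\Ma$. They get around it by proving that, in their range of parameters, $g\in M_0(D^p_s)$ is sufficient when $g$ is univalent. Our main result solves the problem for all symbols.

\begin{theorem}\label{thm:volterra}
Let $p,s,\alpha$ be in the Morrey range and $g\in\Hol$.
\begin{itemize}
\item[(i)] $T_g$ is bounded on $\Ma$ if and only if it is bounded on $D^p_s$. The two norms are comparable, with constants depending only on $p,s,\alpha$.
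\item[(ii)] $\Ma$ and $D^p_s$ have the same pointwise multipliers.
\item[(iii)] If $T_g$ is bounded, the following are equivalent:
\begin{itemize}
\item[(a)] $T_g$ is compact on $D^p_s$;
\item[(b)] $T_g$ is compact on $\Ma$;
\item[(c)] $T_g$ is weakly compact on $\Ma$;
\item[(d)] $T_g$ is not bounded below on any subspace of $\Ma$ isomorphic to $\ell^\infty$;
\item[(e)] $T_g(\Ma)\subset\ma$.
\end{itemize}
\end{itemize}
\end{theorem}

So the answer does not depend on $\alpha$. Inserting the known descriptions of Carleson measures makes it explicit. Below, $S(I)$ is the Carleson box over an arc $I$, $J_\pm$ are the two halves of $J$, and $p'=p/(p-1)$.

\begin{corollary}\label{cor:explicit}
In the Morrey range, $T_g$ is bounded on $\Ma$ if and only if $\mu=\mu_g$ is finite and the following holds for all dyadic arcs $I$, the sums being over dyadic arcs.
\begin{itemize}
\item[(i)] If $s>p-1$, or if $s=p-1$ and $p\le2$ \cite{Wu}: $\ \mu(S(I))\lesssim|I|^\sigma$.
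\item[(ii)] If $p-2<s<p-1$ \cite{ARS}:
\[
\sum_{J\subseteq I}\mu(S(J))^{p'}|J|^{\sigma(1-p')}\lesssim\mu(S(I)).
\]
\item[(iii)] If $s=p-1$ and $p>2$ \cite{HZ}:
\[
\sum_{J\subseteq I}|J|\left[\Big(\frac{\mu(S(J))}{|J|}\Big)^{\frac p{p-2}}+\Big(\frac{|\mu(S(J_+))-\mu(S(J_-))|}{|J|}\Big)^{p'}\right]\lesssim\mu(S(I)).
\]
\end{itemize}
\end{corollary}

Case (i) already follows from Theorem \ref{thm:A}; the other two are new.

Nothing in Theorem \ref{thm:volterra} depends on the form of $\mu_g$. For a positive Borel measure $\mu$ on $\D$, let $\mathcal T^p_\lambda(\mu)$ be the tent space with norm
\[
\|F\|_{\lambda,\mu}=\sup_{I\subseteq\T}\Big(\frac1{|I|^{\lambda}}\int_{S(I)}|F|^p\,d\mu\Big)^{1/p}.
\]
The next theorem solves the corresponding embedding problem of \cite{PZ}.

\begin{theorem}\label{thm:embedding}
Let $p,s,\alpha$ be in the Morrey range. The embedding $\Ma\subset\mathcal T^p_\lambda(\mu)$ is bounded if and only if the embedding $D^p_s\subset L^p(\mu)$ is bounded, and their norms are comparable. One of them is compact if and only if the other is.
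\end{theorem}

The parameter $\alpha$ reappears in the spectrum, in a simple way. Let $\Ga$ be the space of $f\in\Hol$ with $\sup_z(1-|z|)^\alpha|f(z)|<\infty$.

\begin{theorem}\label{thm:spectrum}
Let $p,s,\alpha$ be in the Morrey range and let $T_g$ be bounded on $D^p_s$. Then
\[
\Sp\big(T_g\,|\,\Ma\big)=\Sp\big(T_g\,|\,D^p_s\big)\cup\Sp\big(T_g\,|\,\Ga\big).
\]
\end{theorem}

The spectrum of $T_g$ has been determined on Bergman spaces \cite{AC}, on Hardy spaces \cite{AP} and on $\Ga$ \cite{Ma}. Since $D^2_1=H^2$, Theorem \ref{thm:spectrum} determines it on the analytic Morrey spaces.

We turn to the composition operators $C_tf=f\circ\varphi_t$ induced by a semigroup $(\varphi_t)$ of analytic self-maps of $\D$. In \cite{CM} their boundedness is deduced from the univalence of $\varphi_t$, and the parameters $1<p<2$, $p-2<s<0$ are excluded. Univalence alone cannot cover these parameters. Indeed, there is a bounded univalent function for which the $L^1$ means of the derivative grow like a positive power of $1/(1-r)$ along a sequence of radii \cite[Chapter 8]{Po}. It does not belong to $D^p_s$ when $(p,s)$ is close to $(1,-1)$. Semigroups turn out to behave better.

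\begin{theorem}\label{thm:semigroup}
Let $1<p<\infty$, $s>p-2$ and $\alpha\ge0$. For every semigroup $(\varphi_t)$, the operators $C_t$, $0\le t\le1$, are uniformly bounded on $\Ma$, and $(C_t)$ is a strongly continuous semigroup on $\ma$. In particular, $(C_t)$ is a strongly continuous semigroup on $D^p_s$.
\end{theorem}

The condition $s>p-2$ cannot be relaxed to $s\ge p-2$: Anderson, Jovovic and Smith \cite{AJS} constructed a semigroup that acts on none of the Besov spaces $D^p_{p-2}$, $1<p<2$.

Let us comment on the proofs. Passing from a Lebesgue estimate to a Morrey estimate, as in Theorem \ref{thm:A}, is a localization argument that goes back to Peetre \cite{Pe}. The new direction is the converse. A converse for convolution Calder\'on--Zygmund operators appears in \cite{SS}, but here there is no translation invariance, and in case (iii) of Corollary \ref{cor:explicit} there is no model by a positive operator either. Instead we split an arbitrary $L^p$ function into layers of Morrey norm about $2^{j/p}$, carried by sets of small $\lambda$-dimensional content. The selection is in the spirit of the Calder\'on--Zygmund decomposition, but it starts from the densest box. This is what allows us to sum the layers without loss.

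Theorem \ref{thm:semigroup} is independent of this argument. Its proof localizes the identity behind Zygmund's $L\log L$ theorem. The resulting inequality is related to Keogh's length estimate for bounded starlike functions \cite{Ke}.

Section \ref{sec:notation} fixes the notation, and Section \ref{sec:basics} contains two preliminary lemmas. The decomposition and the main estimate are in Section \ref{sec:transfer}. Theorems \ref{thm:volterra}, \ref{thm:embedding} and \ref{thm:spectrum} are proved in Section \ref{sec:volterra}, and Theorem \ref{thm:semigroup} in Section \ref{sec:semigroups}. As usual, $a\lesssim b$ means $a\le Cb$ with $C$ independent of the relevant variables, and $a\asymp b$ means $a\lesssim b\lesssim a$.

\section{Notation and definitions}\label{sec:notation}

Arc length is normalized by $|\T|=1$. For an arc $I$ with midpoint $\xi_I$ put
\[
S(I)=\{r\xi:\ \xi\in I,\ 1-|I|\le r<1\},\qquad z_I=(1-|I|)\xi_I,
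\]
and let $RI$ be the concentric arc of length $\min(1,R|I|)$. Dyadic arcs are half-open. The sets $W(J)=\{z\in S(J):1-|z|>|J|/2\}$, with $J$ dyadic, partition $\D$.

We use three standard estimates. First,
\begin{equation}\label{eq:circle}
\int_0^{2\pi}\frac{d\theta}{|1-\bar are^{i\theta}|^{1+d}}\lesssim(1-r)^{-d},\qquad a\in\overline\D,\ d>0 .
\end{equation}
Second, if $0<c<d$ and $\nu$ is a positive measure with $\nu(S(I))\le|I|^c$ for all arcs, then summation over dyadic annuli gives
\begin{equation}\label{eq:annuli}
\int_\D\frac{d\nu(z)}{|1-\bar az|^{d}}\lesssim(1-|a|)^{c-d},\qquad a\in\D .
\end{equation}
Third, if $R\ge3$, $w\in S(I)$ and $z\in\D\setminus S(RI)$, then
\begin{equation}\label{eq:far}
|1-z\bar w|\gtrsim R|I|\qquad\text{and}\qquad|1-z\bar w|\gtrsim|1-z\bar z_I| .
\end{equation}

For measurable $F$ we write $\|F\|_\lambda=\|F\|_{\lambda,A_s}$. Restricting the supremum to dyadic arcs gives an equivalent norm. By \cite[Proposition 3.1 and Corollary 3.2]{CM}, for $0\le\alpha<\sigma/p$,
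\[
\|f\|_{\Ma}\asymp|f(0)|+\|f'\|_\lambda ,
\]
and $f\in\ma$ if and only if $\int_{S(I)}|f'|^p\,dA_s=o(|I|^\lambda)$ as $|I|\to0$. For $\alpha\ge\sigma/p$ we have $\ma=\Ma=D^p_s$. Since $s+2=\lambda+p+p\alpha$, the sub-mean value inequality gives, in the Morrey range,
\begin{equation}\label{eq:growth}
(1-|z|)^{1+\alpha}|f'(z)|+(1-|z|)^\alpha|f(z)|\lesssim\|f\|_{\Ma}.
\end{equation}
The dilation $f(rz)$ is a Poisson average of rotations of $f$. Hence dilations are uniformly bounded on $D^p_s$ and on $\Ma$.

A semigroup is a family $(\varphi_t)_{t\ge0}$ of analytic self-maps of $\D$, continuous in $t$, with $\varphi_0(z)=z$ and $\varphi_{t+u}=\varphi_t\circ\varphi_u$. Each $\varphi_t$ is univalent. The generator $G=\partial_t\varphi_t|_{t=0}$ satisfies $G\circ\varphi_t=G\varphi_t'$ and has the Berkson--Porta form
\begin{equation}\label{eq:BP}
G(z)=(z-\tau)(\bar\tau z-1)P(z),\qquad\tau\in\overline\D,\quad P\in\Hol,\quad\re P\ge0;
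\end{equation}
see \cite{BCD}. If $G\not\equiv0$, then $P$ has no zeros. We also use that $\varphi_t(z)\to z$ uniformly on $\D$ as $t\to0$ \cite[Proposition 3.2]{Gu}.

\section{Basics on $\Ma$ and the Bergman projection}\label{sec:basics}

Until the end of Section \ref{sec:volterra}, $p,s,\alpha$ are in the Morrey range. Fix an integer $N>s+3$, and note that $N>2+\alpha+\lambda$. Put
\[
k_I(z)=\Big(\frac{|I|}{1-\bar z_Iz}\Big)^N,\qquad\omega_a(z)=\frac1{(1-|z|)^\alpha|1-\bar az|}.
\]
Then $|k_I|\le1$ in $\D$, $|k_I|\asymp1$ on $S(I)$, and $|k_I'|\le N|k_I|/|1-\bar z_Iz|$.

\begin{lemma}\label{lem:local}
Uniformly in $a\in\overline\D$ and in the arc $I$:
\begin{itemize}
\item[(i)] $\|\omega_a\|_\lambda\lesssim1$;
\item[(ii)] $\|Fk_I\|_{L^p(A_s)}\lesssim|I|^{\lambda/p}\|F\|_\lambda$ for measurable $F$;
\item[(iii)] $\|fk_I\|_{\Ma}+|I|^{-\lambda/p}\|fk_I\|_{D^p_s}\lesssim\|f\|_{\Ma}$.
\end{itemize}
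\end{lemma}

\begin{proof}
By \eqref{eq:circle}, $\int_{S(I)}\omega_a^p\,dA_s\lesssim\int_0^{|I|}t^{\lambda-1}dt$, which is (i). Part (ii) is \eqref{eq:annuli} for $d\nu=|F|^pdA_s$. By \eqref{eq:growth},
\[
|(fk_I)'|\lesssim\big(|f'|+\|f\|_{\Ma}\,\omega_{z_I}\big)|k_I| .
\]
Since $k_I(0)=|I|^N$, part (iii) follows from (i) and (ii).
\end{proof}

The Bergman projection
\[
\Pj F(z)=(N-1)\int_\D\frac{(1-|w|^2)^{N-2}}{(1-z\bar w)^N}F(w)\,dA(w)
\]
is bounded on $L^p(A_s)$ and reproduces the analytic functions in that space \cite{Zhu}.

\begin{lemma}\label{lem:proj}
For measurable $F$ and $n\in\{N-1,N\}$,
\begin{align}
\int_{S(I)}(1-|w|)^{n-2}|F(w)|\,dA(w)&\lesssim|I|^{n-1-\alpha}\|F\|_\lambda,\label{eq:mass}\\
\int_\D\frac{(1-|w|)^{n-2}}{|1-z\bar w|^n}|F(w)|\,dA(w)&\lesssim(1-|z|)^{-1-\alpha}\|F\|_\lambda.\label{eq:point}
\end{align}
Moreover, $\|\Pj F\|_\lambda\lesssim\|F\|_\lambda$.
\end{lemma}

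\begin{proof}
By H\"older's inequality, the left side of \eqref{eq:mass} is at most a constant times $|I|^{n-(s+2)/p}|I|^{\lambda/p}\|F\|_\lambda$, which is the right side. Then \eqref{eq:point} follows from \eqref{eq:annuli}.

Given $I$, write $F=F_1+F_2$ with $F_1=F\one_{S(3I)}$. We have $\|\Pj F_1\|^p_{L^p(A_s)}\lesssim|I|^\lambda\|F\|_\lambda^p$. By \eqref{eq:far} and \eqref{eq:point} at $z_I$, we have $|\Pj F_2|\lesssim|I|^{-1-\alpha}\|F\|_\lambda$ on $S(I)$. It remains to note that $A_s(S(I))\lesssim|I|^{\lambda+p+p\alpha}$.
\end{proof}

\section{From Morrey estimates to Lebesgue estimates}\label{sec:transfer}

\subsection{A decomposition lemma}

\begin{lemma}\label{lem:decomp}
Let $F\in L^p(A_s)$ have compact support in $\D$. There are families $\F_j$, $j\in\mathbb Z$, of dyadic arcs, with finitely many arcs in all, and pairwise disjoint sets $E_Q\subset S(Q)$, $Q\in\bigcup_j\F_j$, such that
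\[
F_j=\sum_{Q\in\F_j}F\one_{E_Q}\qquad\text{and}\qquad H_j=\sum_{Q\in\F_j}|Q|^\lambda
\]
satisfy $F=\sum_jF_j$ almost everywhere and
\begin{equation}\label{eq:decomp}
\Big\|\sum_{j\le n}F_j\Big\|_\lambda^p\lesssim2^n\quad(n\in\mathbb Z),\qquad\sum_j2^jH_j\le\|F\|_{L^p(A_s)}^p .
\end{equation}
\end{lemma}

\begin{proof}
Let $d\nu=|F|^pdA_s$ and $X_0=\D$. As long as $\nu(X_{i-1})>0$, choose a dyadic arc $Q_i$ that maximizes
\[
\frac{\nu(X_{i-1}\cap S(Q))}{|Q|^\lambda},
\]
and call the maximum $t_i$. Set $E_{Q_i}=X_{i-1}\cap S(Q_i)$ and $X_i=X_{i-1}\setminus S(Q_i)$. Only finitely many dyadic boxes have positive measure, and no arc is chosen twice. So the maxima exist and the process stops. Since the sets $X_i$ decrease, $t_1\ge t_2\ge\cdots>0$.

Let $\F_j=\{Q_i:2^j\le t_i<2^{j+1}\}$. For $Q\in\F_j$ we have $2^j|Q|^\lambda\le\nu(E_Q)$, which gives the second estimate. For the first, let $i$ be the least index with $t_i<2^{n+1}$; if there is none, the sum is zero. The function $\sum_{j\le n}F_j$ vanishes outside $X_{i-1}$, and $\nu(X_{i-1}\cap S(Q))\le t_i|Q|^\lambda$ for every dyadic $Q$.
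\end{proof}

\subsection{The main estimate}

For $v\in\Hol$ define
\[
\J_vF(z)=\int_0^zv(w)F(w)\,dw,\qquad V(z)=1+\int_{[0,z]}\frac{|v(w)|\,|dw|}{(1-|w|)^{1+\alpha}},
\]
and $V_J=\sup_{W(J)}V$. Only $v=1$ is needed for Theorems \ref{thm:volterra} and \ref{thm:embedding}. We consider positive measures $\mu$ such that
\begin{equation}\label{eq:box}
\mu(S(J))\,V_J^p\le K^p|J|^\lambda\qquad\text{for all dyadic }J .
\end{equation}

\begin{lemma}\label{lem:chain}
Assume \eqref{eq:box}. Let $U\subset\D$ be a Borel set such that $[0,z]\subset U$ whenever $z\in U$. Let $0\le c_J\le\eta$, and let $\Phi\in\Hol$ satisfy $|\Phi(w)|\le c_J(1-|w|)^{-1-\alpha}$ on $U\cap W(J)$ for each dyadic $J$. Then
\[
\int_U|\J_v\Phi|^p\,d\mu\lesssim K^p\eta^{p-1}\sum_Jc_J|J|^\lambda .
\]
\end{lemma}

\begin{proof}
Fix $z\in U$. The segment $[0,z]$ meets $W(J)$ only if $z\in S(J)$, and these arcs form a finite chain. Put
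\[
Y(z)^p=\sum_{J:\,z\in S(J)}c_JV_J^p .
\]
For $n\ge0$, consider the arcs of the chain with $2^{-n-1}\eta<c_J\le2^{-n}\eta$. If there are any, let $J_n$ be the smallest. The corresponding parts of the segment contribute to $|\J_v\Phi(z)|$ at most
\[
2^{-n}\eta\,V_{J_n}\le2^{-n}\eta\,(2^{n+1}/\eta)^{1/p}\,Y(z).
\]
Since $p>1$, summing in $n$ gives $|\J_v\Phi(z)|^p\lesssim\eta^{p-1}Y(z)^p$. Now integrate and use \eqref{eq:box}.
\end{proof}

\begin{proposition}\label{prop:transfer}
Assume \eqref{eq:box}, and assume that $\|\J_vF\|_{\lambda,\mu}\le K\|F\|_\lambda$ for all $F\in\Hol$. Then
\[
\|\J_vF\|_{L^p(\mu)}\lesssim K\|F\|_{L^p(A_s)},\qquad F\in\Hol,
\]
with a constant depending only on $p,s,\alpha$.
\end{proposition}

\begin{proof}
If $F\in L^p(A_s)$ is analytic, then $\Pj(F\one_{\{|z|<r\}})\to F$ locally uniformly as $r\to1$. By Fatou's lemma it therefore suffices to prove
\[
\|\J_v\Pj F\|_{L^p(\mu)}\lesssim K\|F\|_{L^p(A_s)}
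\]
for nonzero $F\in L^p(A_s)$ of compact support. Decompose $F$ as in Lemma \ref{lem:decomp}. The layers have disjoint supports, so $\|F_j\|_\lambda\lesssim2^{j/p}$.

\emph{Step 1: one layer, away from its support.} For $R\ge3$ let
\[
U_{j,R}=\D\setminus\bigcup_{Q\in\F_j}S(RQ).
\]
We claim that
\begin{equation}\label{eq:tail}
\int_{U_{j,R}}|\J_v\Pj F_j|^p\,d\mu\lesssim K^pR^{1-p}\,2^jH_j .
\end{equation}
Let $z\in U_{j,R}$. By \eqref{eq:far}, $(1-|w|)/|1-z\bar w|\lesssim1/R$ wherever $F_j(w)\ne0$. Hence \eqref{eq:point} with $n=N-1$ gives
\[
|\Pj F_j(z)|\lesssim2^{j/p}R^{-1}(1-|z|)^{-1-\alpha}.
\]
On the other hand, \eqref{eq:far} and \eqref{eq:mass} with $n=N$ give
\[
|\Pj F_j(z)|\lesssim2^{j/p}\sum_{Q\in\F_j}\frac{|Q|^{N-1-\alpha}}{|1-z\bar z_Q|^N}.
\]
So $|\Pj F_j(z)|\lesssim2^{j/p}c_J(1-|z|)^{-1-\alpha}$ on $U_{j,R}\cap W(J)$, where
\[
c_J=\min\Big\{\frac1R,\ \sum_{Q\in\F_j}\frac{|J|^{1+\alpha}|Q|^{N-1-\alpha}}{|1-z_J\bar z_Q|^N}\Big\}.
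\]
Since $\alpha+\lambda>0$, the measure $\sum_J|J|^{1+\alpha+\lambda}\delta_{z_J}$ gives each box $S(I)$ mass $\lesssim|I|^{1+\alpha+\lambda}$. Therefore \eqref{eq:annuli} yields
\[
\sum_Jc_J|J|^\lambda\lesssim\sum_{Q\in\F_j}|Q|^{N-1-\alpha}|Q|^{1+\alpha+\lambda-N}=H_j .
\]
If $z$ lies outside a Carleson box, so does $[0,z]$. Thus Lemma \ref{lem:chain} applies to $U_{j,R}$ with $\eta=1/R$, and proves \eqref{eq:tail}.

\emph{Step 2: summing the layers.} Let $\kappa=2^{1/(2\lambda)}$ and
\[
\Omega_n=\bigcup_{j\ge n}\ \bigcup_{Q\in\F_j}S(3\kappa^{j-n}Q).
\]
These sets decrease as $n$ grows. They equal $\D$ when $n$ is very negative and are empty when $n$ is large. So the sets $\Omega_n\setminus\Omega_{n+1}$ partition $\D$. On the $n$-th of them we split $F=\sum_{j\le n}F_j+\sum_{j>n}F_j$, and obtain
\[
\int_\D|\J_v\Pj F|^p\,d\mu\lesssim\sum_nI_n+\sum_nII_n,
\]
where
\[
I_n=\int_{\Omega_n}\Big|\J_v\Pj\sum_{j\le n}F_j\Big|^pd\mu,\qquad
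II_n=\int_{\D\setminus\Omega_{n+1}}\Big|\sum_{j>n}\J_v\Pj F_j\Big|^pd\mu .
\]

By the hypothesis, Lemma \ref{lem:proj} and \eqref{eq:decomp}, the integral of the first integrand over any box $S(I)$ is $\lesssim K^p2^n|I|^\lambda$. Summing over the boxes that form $\Omega_n$ gives
\[
I_n\lesssim K^p2^n\sum_{j\ge n}2^{(j-n)/2}H_j=K^p\sum_{j\ge n}2^{-(j-n)/2}\,2^jH_j .
\]

For $j>n$ we have $\D\setminus\Omega_{n+1}\subset U_{j,R}$ with $R=3\kappa^{j-n-1}$. By Minkowski's inequality and \eqref{eq:tail},
\[
II_n^{1/p}\lesssim K\sum_{j>n}\kappa^{-(j-n)/p'}(2^jH_j)^{1/p}.
\]

Young's convolution inequality and \eqref{eq:decomp} now give
\[
\sum_n(I_n+II_n)\lesssim K^p\sum_j2^jH_j\le K^p\|F\|^p_{L^p(A_s)} .\qedhere
\]
\end{proof}

\section{Main results on integration operators}\label{sec:volterra}

\subsection{Boundedness and compactness}

\begin{proposition}\label{prop:bounded}
The norms of the embeddings $\Ma\subset\mathcal T^p_\lambda(\mu)$ and $D^p_s\subset L^p(\mu)$ are comparable, with constants independent of $\mu$. If they are finite, then $\mu(S(I))\lesssim|I|^\sigma$.
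\end{proposition}

\begin{proof}
Suppose that the first norm is $K<\infty$. The functions $(1-\bar z_Iz)^{-\alpha}$ are bounded in $\Ma$ by Lemma \ref{lem:local}(i), and have size $|I|^{-\alpha}$ on $S(I)$. Hence $\mu(S(I))\lesssim K^p|I|^\sigma$.

Take $v=1$. Since $\alpha>0$, we have $V_J\lesssim|J|^{-\alpha}$, so \eqref{eq:box} holds with a multiple of $K$. Also $\|\J_1F\|_{\lambda,\mu}\lesssim K\|F\|_\lambda$. Writing $f=f(0)+\J_1f'$ and using $\mu(\D)\lesssim K^p$, we get from Proposition \ref{prop:transfer} that $\|f\|_{L^p(\mu)}\lesssim K\|f\|_{D^p_s}$.

The other direction is the known one \cite{PZ}. If the second norm is $K$, Lemma \ref{lem:local}(iii) gives
\[
\int_{S(I)}|f|^p\,d\mu\lesssim\int_\D|fk_I|^p\,d\mu\lesssim K^p|I|^\lambda\|f\|^p_{\Ma}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:compact}
Let $\mu$ be a Carleson measure for $D^p_s$, and consider the condition
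\begin{equation}\label{eq:vanish}
\int_{S(I)}|f|^p\,d\mu=o(|I|^\lambda),\qquad|I|\to0 .
\end{equation}
\begin{itemize}
\item[(i)] If $D^p_s\subset L^p(\mu)$ is compact, then $\Ma\subset\mathcal T^p_\lambda(\mu)$ is compact and every $f\in\Ma$ satisfies \eqref{eq:vanish}.
\item[(ii)] Otherwise, $\|f\|_{\lambda,\mu}\asymp\|f\|_{\Ma}$ on a subspace of $\Ma$ isomorphic to $\ell^\infty$, and some $f\in\Ma$ fails \eqref{eq:vanish}.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Let $\mu_r$ be the restriction of $\mu$ to $\{|z|>r\}$. By compactness, the norm of $D^p_s\subset L^p(\mu_r)$ tends to $0$ as $r\to1$. By Proposition \ref{prop:bounded}, so does the norm of $\Ma\subset\mathcal T^p_\lambda(\mu_r)$. This gives \eqref{eq:vanish}. It also gives compactness, because $f\mapsto f\one_{\{|z|\le r\}}$ is compact from $\Ma$ to $\mathcal T^p_\lambda(\mu)$ by Montel's theorem.

(ii) Let $\e(\delta)^p$ be the supremum of $|I|^{-\lambda}\int_{S(I)}|f|^pd\mu$ over $|I|\le\delta$ and $\|f\|_{\Ma}\le1$. We first show that $\inf_\delta\e(\delta)>0$.

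If $|I|=\delta$, the embedding $\Ma\subset\mathcal T^p_\lambda(\mu|_{S(I)})$ has norm at most $\e(\delta)$. By Proposition \ref{prop:bounded},
\[
\int_{S(I)}|f|^p\,d\mu\lesssim\int_{S(I)}|fk_I|^p\,d\mu\lesssim\e(\delta)^p\|fk_I\|^p_{D^p_s}.
\]
Take $\delta$ a negative power of $2$ and sum over the dyadic arcs of length $\delta$. Since $\sum_I|k_I|^p\lesssim1$ and $|k_I'|\le N|k_I|/\delta$,
\[
\int_{|z|\ge1-\delta}|f|^p\,d\mu\lesssim\e(\delta)^p\big(\|f\|^p_{D^p_s}+\delta^{-p}\|f\|^p_{L^p(A_s)}\big).
\]
Let $(f_n)$ be in the unit ball of $D^p_s$ and tend to $0$ locally uniformly. Then $\|f_n\|_{L^p(A_s)}\asymp|f_n(0)|+\|f_n'\|_{L^p(A_{s+p})}\to0$, and so $\limsup_n\|f_n\|_{L^p(\mu)}\lesssim\e(\delta)$. As the embedding is not compact, $\inf_\delta\e(\delta)>0$.

We can thus find $f_n$ in the unit ball of $\Ma$ and arcs $I_n$ with $|I_n|\to0$ and $\int_{S(I_n)}|f_n|^pd\mu\gtrsim|I_n|^\lambda$. Let $u_n(z)=(f_nk_{I_n})(r_nz)$ with $r_n<1$ sufficiently close to $1$. By Lemma \ref{lem:local}(iii) and Fatou's lemma, there is $c>0$ such that
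\[
\|u_n\|_{\Ma}\lesssim1,\qquad\|u_n\|_{D^p_s}\to0,\qquad\|u_n\one_{S(I_n)}\|_{L^p(\mu)}\ge c|I_n|^{\lambda/p}.
\]
The numbers
\[
\beta_n(I)=|I|^{-\lambda/p}\big(\|u_n'\one_{S(I)}\|_{L^p(A_s)}+\|u_n\one_{S(I)}\|_{L^p(\mu)}\big)
\]
are uniformly bounded and satisfy $\beta_n(I)\lesssim|I|^{-\lambda/p}\|u_n\|_{D^p_s}$. For fixed $n$ they tend to $0$ with $|I|$, because $u_n$ and $u_n'$ are bounded and $A_s(S(I))+\mu(S(I))\lesssim|I|^\sigma$.

Passing to a subsequence, we may therefore assume that $\|u_n\|_{D^p_s}\le2^{-n}$, $n\geq1$, and that there are disjoint intervals $\Delta_n\subset(0,1]$ with
\[
\beta_n(I)\le c\,2^{-n-1}\qquad\text{whenever }|I|\notin\Delta_n .
\]
Necessarily $|I_n|\in\Delta_n$. For $x\in\ell^\infty$, the function $u=\sum_nx_nu_n$ then satisfies $\|u\|_{\Ma}\lesssim\|x\|_\infty$ and
\[
|I_n|^{-\lambda/p}\|u\one_{S(I_n)}\|_{L^p(\mu)}\ge c|x_n|-\tfrac c2\|x\|_\infty .
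\]
Hence $\|x\|_\infty\asymp\|u\|_{\lambda,\mu}\asymp\|u\|_{\Ma}$. For $x=(1,1,\dots)$, condition \eqref{eq:vanish} fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:embedding}]
Combine Propositions \ref{prop:bounded} and \ref{prop:compact}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:volterra}]
We have $\|T_gf\|_{D^p_s}=\|f\|_{L^p(\mu_g)}$ and $\|T_gf\|_{\Ma}\asymp\|f\|_{\lambda,\mu_g}$. So (i) is Proposition \ref{prop:bounded} for $\mu_g$.

Every multiplier of either space is bounded. If $g\in H^\infty$, the identity $(gf)'=gf'+(T_gf)'$ shows that $g$ multiplies one of these spaces exactly when $T_g$ is bounded on it. This proves (ii).

For (iii), note that $T_gf\in\ma$ if and only if \eqref{eq:vanish} holds for $\mu_g$. By Proposition \ref{prop:compact}, (a) implies (b) and (e), while the failure of (a) implies the failure of (d) and (e). Finally (b) implies (c), and (c) implies (d) because $\ell^\infty$ is not reflexive.
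\end{proof}

\subsection{The spectrum}

\begin{proof}[Proof of Theorem \ref{thm:spectrum}]
Since $\mu_g(S(I))\lesssim|I|^\sigma$, we have $g\in\B$. So $T_g$ is bounded on all three spaces, and $0$ lies in all three spectra.

Fix $\zeta\ne0$ and put $b=(g-g(0))/\zeta$ and $v=e^{-b}$. Constants may now depend on $b$. As in \cite{AC}, the equation $f-T_bf=h$ has the unique solution
\[
f=\Rs h=e^b\big(h(0)+\J_vh'\big),\qquad\text{and}\qquad(\Rs h)'=h'+b'\,\Rs h .
\]
We must show that $\Rs$ is bounded on $\Ma$ if and only if it is bounded on both $D^p_s$ and $\Ga$.

\emph{Step 1: boundedness on $D^p_s$ and $\Ga$ is sufficient.} Let $\|h\|_{\Ma}\le1$ and $f=\Rs h$. By \eqref{eq:growth} and the boundedness on $\Ga$, we have $|f|\lesssim(1-|z|)^{-\alpha}$. Hence $|fk_I'|\lesssim\omega_{z_I}|k_I|$. Now $fk_I=\Rs h_1$, where
\[
h_1(0)=f(0)k_I(0),\qquad h_1'=h'k_I+fk_I' .
\]
Lemma \ref{lem:local} gives $\|h_1\|_{D^p_s}\lesssim|I|^{\lambda/p}$, and so $\|fk_I\|_{D^p_s}\lesssim|I|^{\lambda/p}$. Since $f'k_I=(fk_I)'-fk_I'$, we get $\|f'k_I\|_{L^p(A_s)}\lesssim|I|^{\lambda/p}$. Thus $\|f\|_{\Ma}\lesssim1$.

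In the remaining steps we assume that $\Rs$ is bounded on $\Ma$.

\emph{Step 2: boundedness on $\Ga$.} We claim that
\begin{equation}\label{eq:star}
|e^{b(z)}|\,V(z)\lesssim(1-|z|)^{-\alpha}.
\end{equation}
Fix $\xi\in\T$. Put $u(x)=\exp\big(i\operatorname{Im}b((1-e^{-x})\xi)\big)$ for $x\ge0$, and $u(x)=1$ for $x<0$. This function is Lipschitz uniformly in $\xi$, because $b\in\B$. So for a large $L$ independent of $\xi$, the entire function
\[
\Psi(w)=\sqrt{L/\pi}\int_{\mathbb R}u(x)e^{-L(w-x)^2}dx
\]
satisfies $|\Psi-u|\le1/2$ on $\mathbb R$. Also $|\Psi|\le e^{L\pi^2/4}$ for $|\operatorname{Im}w|\le\pi/2$. Define $h$ by
\[
h(0)=1,\qquad h'(z)=\bar\xi\,(1-\bar\xi z)^{-1-\alpha}\,\Psi\Big(\log\frac1{1-\bar\xi z}\Big).
\]
Then $|h'|\lesssim\omega_\xi$, so $\|h\|_{\Ma}\lesssim1$. For $0\le t<1$ we have $\re\big(v(t\xi)\Psi(\log\frac1{1-t})\big)\ge|v(t\xi)|/2$. Therefore $|\Rs h(r\xi)|\ge|e^{b(r\xi)}|V(r\xi)/2$, and \eqref{eq:growth} proves \eqref{eq:star}.

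For any $h\in\Ga$ we have $|h'|\lesssim\|h\|_{\Ga}(1-|z|)^{-1-\alpha}$. So \eqref{eq:star} shows that $\Rs$ is bounded on $\Ga$.

\emph{Step 3: boundedness on $D^p_s$.} Let $d\mu=|b'e^b|^p\,dA_s$. The formula for $(\Rs h)'$ with $h(0)=0$ shows that $\|\J_vF\|_{\lambda,\mu}\lesssim\|F\|_\lambda$ for $F\in\Hol$. We verify \eqref{eq:box}.

Since $b\in\B$, the function $|v|$ is essentially constant on hyperbolic disks of fixed radius. Hence $V(z)\gtrsim|v(w)|(1-|w|)^{-\alpha}$ for $w\in[0,z]$, and \eqref{eq:star} gives
\[
|e^{b(z)}|(1-|z|)^\alpha\lesssim|e^{b(w)}|(1-|w|)^\alpha,\qquad w\in[0,z].
\]
Given $J$ and $z$, choose $w\in[0,z]$ with $1-|w|=\min(1,|1-\bar z_Jz|)$. Then $1-|\phi_{z_J}(w)|\gtrsim|J|/|1-\bar z_Jz|$, so
\[
|e^{b(w)-b(z_J)}|\lesssim\big(|1-\bar z_Jz|/|J|\big)^{C}
\]
with $C=C(b)$. Enlarging $N$ so that $N\ge C+\alpha$, we obtain
\[
|e^{b(z)}k_J(z)|\lesssim|e^{b(z_J)}|\,|J|^\alpha(1-|z|)^{-\alpha}.
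\]
Define $h$ by $h(0)=k_J(0)$ and $h'=e^bk_J'$. The last estimate and Lemma \ref{lem:local}(i) give $\|h\|_{\Ma}\lesssim|e^{b(z_J)}||J|^\alpha$. Moreover $\Rs h=e^bk_J$, so $b'e^bk_J=(\Rs h)'-h'$. It follows that
\[
\mu(S(J))\lesssim|e^{b(z_J)}|^p|J|^{p\alpha+\lambda}.
\]
By \eqref{eq:star}, $V_J\lesssim|e^{-b(z_J)}||J|^{-\alpha}$. This proves \eqref{eq:box}, and also $\mu(\D)<\infty$. By Proposition \ref{prop:transfer},
\[
\|(\Rs h)'\|_{L^p(A_s)}\le\|h'\|_{L^p(A_s)}+\|h(0)+\J_vh'\|_{L^p(\mu)}\lesssim\|h\|_{D^p_s}.\qedhere
\]
\end{proof}

\section{Main results on semigroups}\label{sec:semigroups}

\subsection{A length estimate}

For $\tau\in\overline\D$ put $d(z,\tau)=|z-\tau|/|1-\bar\tau z|$. This is the pseudo-hyperbolic distance if $|\tau|<1$, and it equals $1$ if $|\tau|=1$. Let $B_a$ be the Euclidean disk with center $a$ and radius $(1-|a|)/100$, and let $2B_a$ be its double.

\begin{proposition}\label{prop:length}
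Let $G_i(z)=(z-\tau_i)(\bar\tau_iz-1)P_i(z)$, $i=1,2$, be nonzero generators as in \eqref{eq:BP}. Let $\psi$ be a univalent self-map of $\D$ such that
\[
\psi(0)=0,\qquad G_2\circ\psi=G_1\psi',\qquad\psi(\D)\supset\{w\in\D:d(w,\tau_2)<1/2\}.
\]
Then for every $\e>0$,
\[
\int_{\psi^{-1}(B_a)}|\psi'(z)|(1-|z|)^{\e-1}\,dA(z)\le C_\e(1-|a|)^{1+\e},\qquad a\in\D,
\]
where $C_\e$ depends only on $\e$.
\end{proposition}

\begin{proof}
Put $\delta=1-|a|$ and $U=\psi^{-1}(2B_a)$. The Schwarz--Pick lemma gives
\begin{equation}\label{eq:SP}
1-|z|\le2\delta,\qquad(1-|z|)|\psi'(z)|\lesssim\delta,\qquad z\in U .
\end{equation}
Univalence gives $\int_U|\psi'|^2dA\lesssim\delta^2$. Littlewood's subordination theorem in the Bergman space, applied to $(1-\bar az)^{-2}$, gives $A(U)\lesssim\delta^2$. Hence
\begin{equation}\label{eq:area}
\int_U(|\psi'|+1)^2\,dA\lesssim\delta^2 .
\end{equation}

Suppose first that $d(w,\tau_2)<1/4$ for some $w\in2B_a$. The pseudo-hyperbolic diameter of $2B_a$ is less than $1/4$, so $2B_a\subset\psi(\D)$. By the Schwarz--Pick lemma for $\psi^{-1}$ on $2B_a$, the set $\psi^{-1}(B_a)$ lies in a pseudo-hyperbolic disk of radius $1/2$. Thus $\int_{\psi^{-1}(B_a)}(1-|z|)^{-2}dA\lesssim1$. The assertion follows from \eqref{eq:SP}, \eqref{eq:area} and the Cauchy--Schwarz inequality.

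From now on let $d(\cdot,\tau_2)\ge1/4$ on $2B_a$. Since $|P_2'|\le2|P_2|/(1-|w|^2)$, we have $|G_2'/G_2|\lesssim1/\delta$ on $2B_a$. So $|G_2|\asymp\gamma:=|G_2(a)|$ there.

Write $\tau=\tau_1$. If $|\tau|<1$, then $G_2(\psi(\tau))=0$, so $\psi(\tau)=\tau_2$. By the Schwarz--Pick lemma, $d(z,\tau)\ge1/4$ on $U$. This is trivially true also when $|\tau|=1$. On $U$ define
\[
\Theta=\frac\gamma{G_1},\qquad q=\frac\gamma{|1-\bar\tau z|^2P_1},\qquad L=\log q,\qquad\ell=\log\frac{2e\delta}{1-|z|}\ge1 .
\]
The function $\Theta$ is analytic and $|\Theta|\asymp|\psi'|$. We have $\re q\ge0$, and $L$ denotes the principal branch, so that $|\bar\partial L|\le1/|1-\bar\tau z|$. A direct computation gives
\begin{equation}\label{eq:q}
q=-\frac{z-\tau}{1-\tau\bar z}\,\Theta=-z\Theta+\frac{\tau(1-|z|^2)}{1-\tau\bar z}\,\Theta .
\end{equation}
In particular $|q|\asymp|\psi'|$. By \eqref{eq:SP} and the boundedness of $x\log x$ on $(0,1)$,
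\begin{equation}\label{eq:L}
1+\log|q|\le C\ell,\qquad|\Theta L|\lesssim\ell\,(|\psi'|+1).
\end{equation}

For $|\theta|\le\pi/2$ we have $\cos\theta+\theta\sin\theta\ge1$. Taking $\theta=\arg q$ gives
\[
|q|\le(1+\log|q|)\re q-\re(qL)\le C\ell\re q-\re(qL).
\]
Now replace $q$ by $-z\Theta$ on the right, using \eqref{eq:q} and \eqref{eq:L}:
\begin{equation}\label{eq:key}
|q|\le-C\ell\re(z\Theta)+\re(z\Theta L)+C'(1-|z|^2)\,\Xi,\qquad\Xi=\frac{\ell\,(|\psi'|+1)}{|1-\bar\tau z|}.
\end{equation}

Choose $\eta\in C_c^\infty(2B_a)$ with $0\le\eta\le1$, $\eta=1$ on $B_a$ and $|\nabla\eta|\lesssim1/\delta$. Put $\chi=\eta\circ\psi$. Then $|\bar\partial\chi|\lesssim|\psi'|/\delta$, and $\chi$ vanishes near each point of $\D\setminus U$. Multiply \eqref{eq:key} by $\chi(1-|z|^2)^{\e-1}$ and integrate over $\{|z|<\rho\}$, $\rho<1$. It suffices to bound the three resulting terms on the right by a constant times $\delta^{1+\e}$, uniformly in $\rho$.

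\emph{The third term.} By the Cauchy--Schwarz inequality, \eqref{eq:area} and \eqref{eq:circle},
\begin{equation}\label{eq:third}
\int_U\Xi\,(1-|z|)^\e\,dA\lesssim\delta\Big(\int_0^{2\delta}t^{2\e-1}\log^2\frac{2e\delta}t\,dt\Big)^{1/2}\lesssim\delta^{1+\e}.
\end{equation}

\emph{The first term.} For each $r<1$, Green's formula and \eqref{eq:area} give
\[
\Big|\int_{|z|=r}\Theta\chi\,dz\Big|=2\pi\Big|\int_{|z|<r}\Theta\,\bar\partial\chi\,dA\Big|\lesssim\delta .
\]
On the circle $dz=iz\,d\theta$, and the weight $\ell\,(1-|z|^2)^{\e-1}$ is radial. So the absolute value of the first term is at most a constant times
\[
\delta\int_0^{2\delta}t^{\e-1}\log\frac{2e\delta}t\,dt\lesssim\delta^{1+\e}.
\]

\emph{The second term.} The function $y=(1-|z|^2)^\e-(1-\rho^2)^\e$ vanishes on $|z|=\rho$, so $\int_{|z|<\rho}\bar\partial(\Theta L\chi y)\,dA=0$. This means that
\[
\e\int_{|z|<\rho}z\Theta L\chi\,(1-|z|^2)^{\e-1}\,dA=\int_{|z|<\rho}\Theta\,\big(\chi\,\bar\partial L+L\,\bar\partial\chi\big)\,y\,dA .
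\]
Here $0\le y\lesssim(1-|z|)^\e$. The part containing $\bar\partial L$ is controlled by \eqref{eq:third}. Since $\ell\,(1-|z|)^\e\lesssim\delta^\e$ on $U$, \eqref{eq:L} and \eqref{eq:area} bound the other part by a constant times
\[
\delta^{\e-1}\int_U(|\psi'|+1)^2\,dA\lesssim\delta^{1+\e}.
\]
Letting $\rho\to1$ completes the proof.
\end{proof}

\subsection{Boundedness and strong continuity}

\begin{proof}[Proof of Theorem \ref{thm:semigroup}]
We may assume that the generator $G$ is not zero. Let $\tau$ be as in \eqref{eq:BP}. By Rouch\'e's theorem, there is $t_0>0$ such that $\varphi_t(\D)\supset\{d(\cdot,\tau)<1/2\}$ for $t\le t_0$. By the semigroup law, it is enough to bound $C_t$ for such $t$.

Following the reduction in the proof of \cite[Theorem 1.1]{CM}, fix $x\in\D$, let $x'=\varphi_t(x)$, and consider
\[
\psi=\phi_{x'}\circ\varphi_t\circ\phi_x .
\]
The functions $G_1=(G\circ\phi_x)/\phi_x'$ and $G_2=(G\circ\phi_{x'})/\phi_{x'}'$ generate the conjugates of $(\varphi_t)$ by $\phi_x$ and $\phi_{x'}$. The identity $G\circ\varphi_t=G\varphi_t'$ becomes $G_2\circ\psi=G_1\psi'$. By the choice of $t_0$, all hypotheses of Proposition \ref{prop:length} hold.

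On $\psi^{-1}(B_a)$, \eqref{eq:SP} gives
\[
|\psi'|^p(1-|z|)^s\lesssim(1-|a|)^{p-1}|\psi'|(1-|z|)^{\sigma-1}.
\]
Applying Proposition \ref{prop:length} with $\e=\sigma$, we obtain
\[
\int_{\psi^{-1}(B_a)}|\psi'|^p\,dA_s\lesssim(1-|a|)^{s+2},\qquad a\in\D .
\]
By the sub-mean value inequality and Fubini's theorem, it follows that
\[
\|(F\circ\psi)\psi'\|_{L^p(A_s)}\lesssim\|F\|_{L^p(A_s)},\qquad F\in\Hol,
\]
with a constant independent of $x$ and $t$. Taking $F=(f\circ\phi_{x'})'$ gives
\[
\|f\circ\varphi_t\circ\phi_x-f(\varphi_t(x))\|_{D^p_s}\lesssim\|f\circ\phi_{x'}-f(x')\|_{D^p_s}.
\]
The points $\varphi_t(0)$, $t\le t_0$, stay in a compact subset of $\D$. Hence $1-|x|\lesssim1-|x'|$ and $|f(\varphi_t(0))|\lesssim\|f\|_{\Ma}$. We conclude that the operators $C_t$, $t\le t_0$, are uniformly bounded on $\Ma$ for every $\alpha\ge0$.

It remains to show that, for a polynomial $f$, we have $C_tf\in\ma$, and $C_tf\to f$ in $\Ma$ as $t\to0$. Since $M_0(D^p_s)$ embeds continuously in $\Ma$, we may take $\alpha=0$. Fix $1<p_1<p$, and let $s_1=\sigma+p_1-2$ and $X=M_0(D^{p_1}_{s_1})$. Since $s=s_1+p-p_1$ and the Bloch seminorm is M\"obius invariant,
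\begin{equation}\label{eq:interp}
\|u\|_{M_0(D^p_s)}\lesssim\|u\|_\B^{1-p_1/p}\,\|u\|_X^{p_1/p},\qquad u\in X .
\end{equation}
By the first part of the proof, $C_tf$ stays bounded in $X$ for $t$ in bounded sets. Moreover $\|C_tf-f\|_\B\lesssim\|C_tf-f\|_{H^\infty}\to0$. So \eqref{eq:interp} gives $C_tf\to f$ in $M_0(D^p_s)$.

Finally, $C_tf$ has finite Dirichlet integral, so it belongs to the little Bloch space. Its dilations therefore converge to it in $\B$, while staying bounded in $X$. By \eqref{eq:interp} they converge in $M_0(D^p_s)$. Each dilation is a limit of polynomials, and hence $C_tf\in m_0(D^p_s)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} A. Aleman and O. Constantin, \emph{Spectra of integration operators on weighted Bergman spaces}, J. Anal. Math. 109 (2009), 199--231.

\bibitem{AP} A. Aleman and J. \'A. Pel\'aez, \emph{Spectra of integration operators and weighted square functions}, Indiana Univ. Math. J. 61 (2012), 775--793.

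\bibitem{AJS} A. Anderson, M. Jovovic and W. Smith, \emph{Composition semigroups on the Besov spaces}, Complex Anal. Oper. Theory 19 (2025), Paper No. 64.

\bibitem{ARS} N. Arcozzi, R. Rochberg and E. Sawyer, \emph{Carleson measures for analytic Besov spaces}, Rev. Mat. Iberoam. 18 (2002), 443--510.

\bibitem{Blasco} O. Blasco, M. D. Contreras, S. D\'iaz-Madrigal, J. Mart\'inez, M. Papadimitrakis and A. G. Siskakis, \emph{Semigroups of composition operators and integral operators in spaces of analytic functions}, Ann. Acad. Sci. Fenn. Math. 38 (2013), 67--89.

\bibitem{BCD} F. Bracci, M. D. Contreras and S. D\'iaz-Madrigal, \emph{Continuous semigroups of holomorphic self-maps of the unit disc}, Springer, 2020.

\bibitem{CM} N. Chalmoukis and \'A. M. Moreno, \emph{Maximal subspaces of strong continuity for composition semigroups}, arXiv:2603.01996.

\bibitem{GMS} P. Galanopoulos, N. Merch\'an and A. G. Siskakis, \emph{A family of Dirichlet--Morrey spaces}, arXiv:1704.05281.

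\bibitem{Gu} P. Gumenyuk, \emph{Angular and unrestricted limits of one-parameter semigroups in the unit disk}, J. Math. Anal. Appl. 417 (2014), 200--224.

\bibitem{HZ} B. Hu and X. Zhou, \emph{A full characterization of the Dirichlet Carleson embedding $\operatorname{id}:\mathcal D^p_{p-1}\to L^p(\mu)$ for $p>2$}, arXiv:2608.31134.

\bibitem{Ke} F. R. Keogh, \emph{Some theorems on conformal mapping of bounded star-shaped domains}, Proc. London Math. Soc. (3) 9 (1959), 481--491.

\bibitem{Ma} B. Malman, \emph{Spectra of generalized Ces\`aro operators acting on growth spaces}, Integral Equations Operator Theory 90 (2018).

\bibitem{PZ} J. Pau and R. Zhao, \emph{Carleson measures, Riemann--Stieltjes and multiplication operators on a general family of function spaces}, Integral Equations Operator Theory 78 (2014), 483--514.

\bibitem{Pe} J. Peetre, \emph{On the theory of $\mathcal L_{p,\lambda}$ spaces}, J. Funct. Anal. 4 (1969), 71--87.

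\bibitem{Po} Ch. Pommerenke, \emph{Boundary behaviour of conformal maps}, Springer, 1992.

\bibitem{SS} R. Shahmurov and V. Shahmurov, \emph{A Morrey-to-Lebesgue equivalence for convolution Calder\'on--Zygmund operators}, arXiv:2609.29158.

\bibitem{St} D. A. Stegenga, \emph{Multipliers of the Dirichlet space}, Illinois J. Math. 24 (1980), 113--139.

\bibitem{Wu} Z. Wu, \emph{Carleson measures and multipliers for Dirichlet spaces}, J. Funct. Anal. 169 (1999), 148--163.

\bibitem{Zhu} K. Zhu, \emph{Operator theory in function spaces}, 2nd ed., Amer. Math. Soc., 2007.

\end{thebibliography}

\end{document}
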